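\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Nearly optimal lower bounds for the Fourier coefficients\\
of progression-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\F_p^n\to[0,1]$ have mean $\theta$, and suppose that its support contains no
nontrivial three-term arithmetic progression. Croot proved that the $j$th largest
normalised Fourier coefficient of $f$ has size at least $\theta^{j^{1/2+\delta}}$, for
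suitable $\theta$ and $j$. We improve this to $\theta^2/j$, in a larger range and in every
finite abelian group of odd order. In $\F_p^n$ we go further and obtain
$\frac12\theta^2j^{-1+c/\log^2p}$, with $c>0$ absolute. Examples show that the exponent of
$\theta$ is optimal and that $c/\log^2p$ cannot be replaced by anything larger than
$\log 8/\log p$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $G$ is a finite abelian group of odd order $N$. For
functions on $G$ put
\[
\hat u(\chi)=\E_x\,u(x)\overline{\chi(x)},\qquad
\Lambda(u,v,w)=\E_{x,d}\,u(x)v(x+d)w(x+2d),\qquad \Lambda(u)=\Lambda(u,u,u).
\]
Norms on $G$ use the uniform probability measure, and norms on the dual group use counting
measure. Let $f:G\to[0,1]$ have mean $\theta>0$. We list the numbers $|\hat f(\chi)|$ as
\[
\theta=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_N,
\qquad\text{and put}\qquad \sigma_k=\lambda_1^2+\dots+\lambda_k^2 .
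\]
We write $\lambda_j(f)$, or $\lambda_j(S)$ if $f=1_S$, when the function must be named. A
set is \emph{progression-free} if it contains no triple $x,x+d,x+2d$ with $d\ne0$. A
function is progression-free if its support is. We ask how small $\lambda_j$ can be for
such a function.

\subsection{Previous results}

Let $f$ be progression-free. The inequality $\lambda_2\ge\theta^2-1/N$ is the starting point
of the theorems of Roth \cite{Ro} and Meshulam \cite{Me}. For large $j$, Croot
\cite[Theorem 1]{C1} proved that in $G=\F_p^n$, for each $\delta>0$ and all large $n$,
\begin{equation}\label{eq:croot}
\lambda_j\ge\theta^{\,j^{1/2+\delta}}
\qquad\text{if }\ \theta>N^{-1/9}\ \text{ and }\ J_0(\delta,p)<j<N^{1/8}.
\end{equation}
He conjectured that the exponent can be lowered to $j^\delta$, and even to $O(\log j)$.

The polynomial method already improves on \eqref{eq:croot}. Ellenberg and Gijswijt
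\cite{EG}, following Croot, Lev and Pach \cite{CLP}, showed that $\theta\le N^{-c_p}$ with
$c_p\asymp1/\log p$. Combined with \cite[Proposition 2]{C1}, this gives
\begin{equation}\label{eq:baseline}
\lambda_j\ge\frac{\theta^2}{32N}\ge\frac1{32}\,\theta^{\,2+1/c_p}
\end{equation}
in the range of \eqref{eq:croot}. Since $J_0$ may depend on $p$, this implies both
conjectures as they are stated.

Two other estimates are relevant. Croot's theorem \cite{C2} on the tail
$\sum_{i\ge j}\lambda_i^2$ gives $\lambda_j\gg_p\theta^2j^{-2}N^{-1/2}$ in the same range,
provided $j\gg1/\theta$; see \cite{C3} for related work in cyclic groups. For indicator
functions, Parseval's identity gives $\lambda_j\gg\sqrt{\theta/N}$ when $j\le1/(2\theta)$.
Bateman and Katz \cite{BK} obtain much more information on the large spectrum, but under
the extra hypothesis that there is no strong density increment.

These are the best earlier bounds that we know of. For large $j$, each unconditional one
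either decays faster than every power of $j$ or is $O(N^{-1/2})$.

\subsection{New results}

Call $j$ \emph{admissible} if $2\le j\le\theta^2N$, or if $f=1_S$ and $2\le j\le|S|$. This
includes the range of \eqref{eq:croot}.

\begin{theorem}\label{thm:main}
Let $G$ have odd order $N$ and let $f:G\to[0,1]$ be progression-free, with mean $\theta$.
Then
\begin{equation}\label{eq:main}
\lambda_j+\frac1N\ \ge\ \frac{2\sigma_{j-1}}{j}\qquad(2\le j\le N).
\end{equation}
If $j$ is admissible, then $\lambda_j\ge1/N$, and therefore
\[
\lambda_j\ \ge\ \frac{\sigma_{j-1}}j\ \ge\ \frac{\theta^2}{j}.
\]
\end{theorem}

The case $j=2$ of \eqref{eq:main} is Roth's inequality. Compared with \eqref{eq:baseline},
the factor $32N$ is replaced by $j$. Compared with \eqref{eq:croot}, note that
$\theta^2/j\ge\theta^{2+\log_2j}$ when $\theta\le1/2$. Our second theorem gains a further
power of $j$ in vector spaces.

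\begin{theorem}\label{thm:gain}
There is an absolute constant $c>0$ with the following property. Let $f:G\to[0,1]$ be
progression-free, with mean $\theta$, and let $j$ be admissible.
\begin{enumerate}
\item[(a)] If $G=\F_p^n$, then
$\lambda_j\ge\frac12\,\theta^2\,j^{-1+c/\log^2p}$.
\item[(b)] If $G=\Z/N\Z$, then
$\lambda_j\ge\frac12\,\theta^2\,j^{-1}\exp\big(c(\log j)^{1/144}\big)$.
\end{enumerate}
\end{theorem}

There is also a counting form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:count}
Let $f:G\to[0,1]$ be any function of mean $\theta>0$. For $1\le k<N$ put
$\rho=\sqrt{\sigma_k/k}$. Then
\[
\Lambda(f)\ge\rho\,(\rho^2-\lambda_{k+1}).
\]
In particular, if $\lambda_j\le\theta^2/j$ for some $j\ge2$, then
$\Lambda(f)\ge\theta^3j^{-5/2}$.
\end{theorem}

In the range of \eqref{eq:croot} we have $\theta^3j^{-5/2}>\theta/N$. So the conclusion
$\Lambda(f)>\theta/N$ of \cite[Theorem 1]{C1} holds under the hypothesis
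$\lambda_j\le\theta^2/j$. Theorem \ref{thm:count} is also a bound of the kind asked for in
the conjecture of \cite{C2}: it involves only the large coefficients, and not the $\ell^2$
tail.

Finally we show that these bounds are close to the truth. Let $\mu_G(s,j)$ be the infimum
of $\lambda_j(S)$ over progression-free sets $S\subseteq G$ of size $s\ge1$, and put
\[
\theta=\frac sN,\qquad \Phi=\max\Big(\frac{\theta^2}{j},\ \sqrt{\frac\theta N}\,\Big).
\]

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For every $G$ and $2\le j\le\sqrt s$, we have $\mu_G(s,j)\ge\frac35\Phi$.
\item[(b)] If $G=\F_p^n$, $s\le(p/2)^nn^{-2}p^{-4}$ and $2\le j\le N$, then
\[
\mu_G(s,j)\le 11\,n^6p^{12}4^n\,\Phi=N^{O(1/\log p\,+\,1/n)}\,\Phi .
\]
\item[(c)] Let $\eps>0$ and $G=\Z/N\Z$, with $N$ odd and large in terms of $\eps$. If
$s\le N^{1-\eps}$ and $N^\eps\le j\le N$, then $\mu_G(s,j)\le N^\eps\Phi$.
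\item[(d)] For fixed $p$ and $m\to\infty$, there are progression-free sets
$S\subseteq\F_p^{5m}$, of density $\theta$, for which $j=p^m+1$ is admissible and
$\lambda_j(S)\le\theta^2j^{-1+\log8/\log p+o(1)}$.
\end{enumerate}
\end{theorem}

In the range of \eqref{eq:croot} we have $\Phi=\theta^2/j$. Suppose that a bound
$\lambda_j\gg_p\theta^uj^{-v}$ holds in that range, with $u,v$ independent of $p$. Apply
(b) with $\theta\approx N^{-x}$ and $j\approx N^y$, and let $n\to\infty$ and then
$p\to\infty$. This gives $ux+vy\ge2x+y$ for all $0<x<1/9$ and $0<y<1/8$, so $u\ge2$ and
$v\ge1$. In this sense both exponents in Theorem \ref{thm:main} are optimal.

For fixed $p$, the exponent $2$ is still optimal over the admissible range, by the
paraboloid example in Section \ref{sec:examples}. The best saving in the exponent of $j$
lies between $c/\log^2p$ and $\log8/\log p$. We do not determine it.

\subsection{Method and credit}

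The singular values of the matrix $N^{-1}f((x+y)/2)$ are the $\lambda_i$, and its
restriction to a progression-free support is diagonal. Using such a diagonal restriction is
an idea from \cite{CLP,EG}, where the rank is taken over a finite field. We work over the
complex numbers and compare the rank, norm and trace of the part of the matrix that comes
from the largest Fourier coefficients. Comparisons of trace and rank are familiar; see for
example Alon \cite{Al}.

For Theorem \ref{thm:gain} we replace the three copies of $f$, one at a time, by level sets
of a Fourier truncation of $f$. This is in the spirit of the densification method of
Conlon, Fox and Zhao \cite{CFZ}. We then apply the counting theorems of Fox and Lov\'asz
\cite{FL} and of Kelley and Meka \cite{KM}. The ingredients of the examples are credited in
Section \ref{sec:examples}.

\section{The midpoint matrix}\label{sec:matrix}

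Since $N$ is odd, the nontrivial characters split into conjugate pairs. We may therefore
order the characters so that $|\hat f(\chi_i)|=\lambda_i$, $\chi_1=1$ and
$\chi_{2i+1}=\overline{\chi_{2i}}$. In particular $\lambda_{2i+1}=\lambda_{2i}$. Put
\[
f_k=\sum_{i\le k}\hat f(\chi_i)\chi_i .
\]
Then $\E ff_k=\sigma_k$, and $f_k$ is real when $k$ is odd.

For $u:G\to\mathbb C$ define matrices indexed by $G\times G$:
\[
M_u(x,y)=\frac1N\,u\Big(\frac{x+y}2\Big),\qquad X_u=\Delta M_u\Delta,
\qquad\text{where }\Delta=\operatorname{diag}\big(\sqrt{f(x)}\big).
\]
The vectors $e_\chi(x)=N^{-1/2}\chi(x/2)$ form an orthonormal basis, and
$M_u=\sum_\chi\hat u(\chi)e_\chi e_\chi^{\mathsf T}$. Hence the singular values of $M_u$
are the numbers $|\hat u(\chi)|$. Write $\|\cdot\|$ for the operator norm. Since
$\|\Delta\|\le1$, the $i$th singular value of $X_u$ is at most that of $M_u$. In particular
\begin{equation}\label{eq:norm}
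\|X_u\|\le\|\hat u\|_\infty,\qquad \rank X_{f_k}\le k .
\end{equation}
Directly from the definition, with the Hilbert--Schmidt inner product,
\begin{equation}\label{eq:trace}
\tr X_{f_k}=\E ff_k=\sigma_k,\qquad
\langle X_u,X_v\rangle_{\HS}=\Lambda(f,u\bar v,f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $f$ is progression-free, $X_f$ is diagonal, with entries $f(x)^2/N$. Since
$X_{f_k}=X_f-X_{f-f_k}$, we get from \eqref{eq:norm} that
\begin{equation}\label{eq:small}
\|X_{f_k}\|\le\lambda_{k+1}+\frac1N .
\end{equation}

First let $j=2m$ be even. Then $X=X_{f_{j-1}}$ is real and symmetric. For $v\in\R^G$ put
$\ell_i(v)=\hat f(\chi_i)^{1/2}\,e_{\chi_i}^{\mathsf T}\Delta v$, with any choice of square
root. The form $\ell_1$ is real, and
\[
v^{\mathsf T}Xv=\sum_{i<j}\ell_i(v)^2
=\ell_1(v)^2+2\sum_{i=1}^{m-1}
\Big((\operatorname{Re}\ell_{2i}(v))^2-(\operatorname{Im}\ell_{2i}(v))^2\Big).
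\]
This is nonpositive on a subspace of codimension at most $m$, so $X$ has at most $m$
positive eigenvalues. Therefore
\[
\sigma_{j-1}=\tr X\le m\|X\|\le\frac j2\Big(\lambda_j+\frac1N\Big).
\]

Now let $j\ge3$ be odd. Then $\lambda_{j-1}=\lambda_j\le\|f-\frac12\|_1\le\frac12$. The even
case gives
\[
\sigma_{j-1}=\sigma_{j-2}+\lambda_j^2
\le\frac{j-1}2\Big(\lambda_j+\frac1N\Big)+\frac{\lambda_j}2 .
\]
This proves \eqref{eq:main}.

If $j\le\theta^2N$, then \eqref{eq:main} gives $\lambda_j\ge2\theta^2/j-1/N\ge1/N$. If
$f=1_S$, then $X_f$ has $|S|$ singular values equal to $1/N$, so $\lambda_j\ge1/N$ for
$j\le|S|$. In both cases the left side of \eqref{eq:main} is at most $2\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may assume $\rho^2>\lambda_{k+1}$. Let $\tau$ be the sum of the singular values of
$X_{f_k}$. By \eqref{eq:trace}, $\tau\ge\sigma_k=k\rho^2$. By \eqref{eq:norm} and
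Cauchy--Schwarz, $\|X_{f_k}\|_{\HS}^2\ge\tau^2/k$. Hence
\[
|\langle X_f,X_{f_k}\rangle_{\HS}|
\ge\|X_{f_k}\|_{\HS}^2-\tau\|X_{f-f_k}\|
\ge\tau\Big(\frac\tau k-\lambda_{k+1}\Big)
\ge k\rho^2(\rho^2-\lambda_{k+1}).
\]
By \eqref{eq:trace}, the left side is at most $\|f_k\|_\infty\Lambda(f)$. Also
$\|f_k\|_\infty\le\sum_{i\le k}\lambda_i\le k\rho$. This proves the first claim.

For the second, take $k=j-1$. Then $\rho^2\ge\theta^2/(j-1)$, so $\rho\ge\theta j^{-1/2}$
and $\rho^2-\lambda_j\ge\theta^2j^{-2}$.
\end{proof}

\section{Beyond $1/j$}

For a finite subset $B$ of an abelian group, let $T(B)$ be the number of solutions of
$x+z=2y$ in $B$. Let $\En(B)$ be the number of solutions of $x+y=z+w$ in $B$. For
$B\subseteq G$ we have $T(B)=N^2\Lambda(1_B)$ and $\En(B)=N^3\|\widehat{1_B}\|_4^4$.

\subsection{Two model sets}

Suppose that Theorem \ref{thm:main} is nearly an equality. The next proposition then
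produces a set with few progressions which is either dense (when $R$ is large) or has large
additive energy (when $R$ is small). The bounds depend on $\theta$ only through $K$.

\begin{proposition}\label{prop:model}
Let $f:G\to[0,1]$ be progression-free, with mean $\theta$. Let $2\le j\le N$, and put
\[
K=\frac j{\theta^2}\Big(\lambda_j+\frac1N\Big).
\]
Then $K\ge2$, and there are a real number $R\ge1$ and nonempty sets $A,B\subseteq G$ with
\begin{align}
|A|&\ge\frac N{4K}, & T(A)&\le44K^4R^{-1/2}N^2,\label{eq:A}\\
\En(B)&\ge\frac{|B|^3}{32R^5}, & T(B)&\le512K^{3/2}R^7j^{-1/2}|B|^2.\label{eq:B}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:main}, $K\ge2\sigma_{j-1}/\theta^2\ge2$. Let $k$ be the largest odd integer
less than $j$, so that $\lambda_{k+1}=\lambda_j$. Put
\[
\nu=f/\theta,\qquad g=f_k/\theta,\qquad h=\nu-g,\qquad H=\sqrt{Kj},\qquad \delta=KH/j .
\]
The function $g$ is real and has fewer than $j$ nonzero Fourier coefficients. We have
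\begin{equation}\label{eq:facts}
\E g=1,\qquad \E g^2\le K,\qquad \|g\|_\infty\le\|\hat g\|_1\le H,\qquad
\|\hat h\|_\infty\le\theta K/j .
\end{equation}

\medskip\noindent\emph{Step 1: replacing the middle copy of $\nu$.}
By \eqref{eq:norm}, \eqref{eq:trace} and \eqref{eq:small},
\begin{equation}\label{eq:first}
\Lambda(\nu,g^2,\nu)=\theta^{-4}\|X_{f_k}\|_{\HS}^2
\le\theta^{-4}j\,\|X_{f_k}\|^2\le K^2/j .
\end{equation}

\medskip\noindent\emph{Step 2: replacing the outer copies.}
We have $g^2=\nu g-hg$ and
$\|\widehat{hg}\|_\infty\le\|\hat h\|_\infty\|\hat g\|_1\le\theta\delta$. Also
\[
|\Lambda(w,u,v)|=\Big|\sum_\chi\hat w(\chi)\hat u(\chi^{-2})\hat v(\chi)\Big|
\le\|\hat w\|_\infty\|u\|_2\|v\|_2
\]
for any functions $u,v,w$. So for all $u,v\ge0$,
\begin{equation}\label{eq:replace}
\Lambda(g^2,u,v)\le\Lambda(\nu|g|,u,v)+\theta\delta\|u\|_2\|v\|_2 .
\end{equation}

Let $t\ge1/(2K)$, and let $a$ be the indicator function of $A_t=\{x:|g(x)|\ge t\}$. Then
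$a\le g^2/t^2$ and $\|a\|_2^2\le K/t^2$. By \eqref{eq:first},
$\Lambda(\nu,a,\nu)\le K^2/(jt^2)$. Apply \eqref{eq:replace} with $(u,v)=(a,\nu)$, using
$|g|\le H$ and $\theta\|\nu\|_2\le1$. As $\Lambda$ is symmetric in its outer arguments,
\begin{equation}\label{eq:second}
\Lambda(\nu,a,a)=\Lambda(a,a,\nu)
\le\frac1{t^2}\Big(\frac{HK^2}{jt^2}+\frac{\delta\sqrt K}t\Big)
\le\frac{3K^2\delta}{t^3}.
\end{equation}
Applying \eqref{eq:replace} again, with $u=v=a$, gives
\begin{equation}\label{eq:third}
\Lambda(a)\le\frac{\Lambda(\nu|g|,a,a)}{t^2}+\frac{K\delta}{t^4}.
\end{equation}

We use these estimates at two levels $t$. Put
\[
Q=\E|g|^3,\qquad R=KH/Q .
\]
By \eqref{eq:facts}, $1\le Q\le KH$, so $R\ge1$. Note that $\delta\le\delta Q=K^3/R$ and
$\delta H=K^2$.

\medskip\noindent\emph{Step 3: the low level.}
Take $t=1/2$ and $A=A_t$. By Cauchy--Schwarz, $1=\E g\le\frac12+(K|A|/N)^{1/2}$. Thus
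$|A|\ge N/(4K)$. Next,
\[
\E\nu g^2=\E g^3+\E hg^2\le Q+\|\hat h\|_\infty\|\hat g\|_1^2\le Q+K^2\le2K^2Q .
\]
By Cauchy--Schwarz and \eqref{eq:second},
\[
\Lambda(\nu|g|,a,a)^2\le\Lambda(\nu,a,a)\,\E\nu g^2\le24K^2\delta\cdot2K^2Q=48K^7/R .
\]
So \eqref{eq:third} gives $\Lambda(1_A)\le28K^{7/2}R^{-1/2}+16K^4/R\le44K^4R^{-1/2}$. This
proves \eqref{eq:A}.

\medskip\noindent\emph{Step 4: the high level.}
Take $t=Q/(2K)=H/(2R)$, so that $1/(2K)\le t\le H$. Let $B=A_t$ and $\beta=|B|/N$. The
points outside $B$ contribute at most $tK=Q/2$ to $\E|g|^3$. Hence $H^3\beta\ge Q/2$, that
is,
\[
\beta\ge\frac1{2Rj}.
\]
By \eqref{eq:second}, \eqref{eq:third} and the bound $|g|\le H$,
\[
\Lambda(1_B)\le\frac{4K^2\delta H}{t^5}=\frac{4K^4}{t^5}
=128K^{3/2}R^5j^{-5/2}\le512K^{3/2}R^7j^{-1/2}\beta^2 .
\]

It remains to bound the energy. Put $u=1_B\operatorname{sgn}(g)$. Writing
$\|\hat u\|_4^4$ as a sum over additive quadruples shows that
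$\|\hat u\|_4\le\|\widehat{1_B}\|_4$. By H\"older's inequality,
\[
t\beta\le\E ug\le\|\hat u\|_4\|\hat g\|_{4/3}\le\|\widehat{1_B}\|_4\,j^{1/4}K^{1/2}.
\]
Therefore
\[
\|\widehat{1_B}\|_4^4\ge\frac{t^4\beta^4}{jK^2}=\frac{j\beta^4}{16R^4}
\ge\frac{\beta^3}{32R^5},
\]
which completes the proof of \eqref{eq:B}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gain}}

We use the following published results. All implied constants in this subsection are
absolute.

\begin{itemize}
\item[(FL)] If $A\subseteq\F_p^m$ has density $\alpha$, then
$T(A)\ge\alpha^{1+1/c_p}p^{2m}$, where $1/c_p=O(\log p)$. This is the theorem of Fox and
Lov\'asz \cite[Theorem 3]{FL}, applied to the triples $(x,x,-2x)$ with $x\in A$.

\item[(KM)] If $A\subseteq\{1,\dots,m\}$ has density $\alpha$, then
$T(A)\ge\exp(-O(\log^{12}(2/\alpha)))\,m^2$ (Kelley and Meka \cite{KM}). Taking
representatives gives the same bound in $\Z/m\Z$.

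\item[(BSG)] If $D\ge2$ and $\En(B)\ge|B|^3/D$, then some $B'\subseteq B$ satisfies
$|B'|\ge D^{-O(1)}|B|$ and $|B'+B'-B'-B'|\le D^{O(1)}|B'|$. This is the
Balog--Szemer\'edi--Gowers theorem followed by the Pl\"unnecke--Ruzsa inequality
\cite[Chapters 2 and 6]{TV}.

\item[(R)] Every finite nonempty $B'\subseteq\Z$ has a subset of size at least $|B'|/2$
that is Freiman $2$-isomorphic to a subset of $\Z/m\Z$, for some $m\ll|B'+B'-B'-B'|$. This
is Ruzsa's modelling lemma \cite[Chapter 5]{TV}.
\end{itemize}

They combine in a standard way.

\begin{lemma}\label{lem:energy}
Let $D\ge2$, and let $B\subseteq G$ be nonempty with $\En(B)\ge|B|^3/D$. If $G=\F_p^n$,
then $T(B)\ge(pD)^{-O(\log p)}|B|^2$. If $G=\Z/N\Z$, then
$T(B)\ge\exp(-O(\log^{12}D))\,|B|^2$.
\end{lemma}

\begin{proof}
Let $G=\F_p^n$. Take $B'$ from (BSG) and put $Z=B'+B'-B'-B'$. Let $W$ be a maximal subspace
with $W\cap Z=\{0\}$. By maximality, every $x\notin W$ has a nonzero scalar multiple in
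$W+Z$. So $|G/W|\le p|Z|$. The quotient map is injective on $B'$ and creates no new
solutions of $x+z=2y$. The image of $B'$ has density at least $p^{-1}D^{-O(1)}$, and (FL)
gives the claim.

Let $G=\Z/N\Z$, and let $\tilde B\subseteq\{0,\dots,N-1\}$ be the set of representatives of
$B$. Then $T(B)\ge T(\tilde B)$. Each residue class contains at most two elements of
$\tilde B+\tilde B$, so $\En(\tilde B)\ge\En(B)/2$. By (BSG) and (R), a subset of
$\tilde B$ of size at least $D^{-O(1)}|B|$ is Freiman $2$-isomorphic to a set of density at
least $D^{-O(1)}$ in a cyclic group. Such an isomorphism preserves $T$, and (KM) gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Take $K\ge2$ and $R\ge1$ from Proposition \ref{prop:model}. As $j$ is admissible,
$\lambda_j\ge1/N$. Hence $\lambda_j\ge K\theta^2/(2j)$, and it suffices to bound $K$ from
below.

(a) By (FL) and \eqref{eq:A}, $(4K)^{-O(\log p)}\le44K^4R^{-1/2}$. So
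$R\le K^{O(\log p)}$. By Lemma \ref{lem:energy} and \eqref{eq:B},
$j\le(pKR)^{O(\log p)}$. Since $p\le K^{\log_2p}$, we conclude that
$j\le K^{O(\log^2p)}$.

(b) By (KM) and \eqref{eq:A}, $\log(2R)\ll\log^{12}K$. By Lemma \ref{lem:energy} and
\eqref{eq:B}, $\log j\ll\log K+\log^{12}(2R)\ll\log^{144}K$.
\end{proof}

\section{Examples: proof of Theorem \ref{thm:sharp}}\label{sec:examples}

Part (a) follows from Theorem \ref{thm:main}. That theorem gives $\lambda_j\ge\theta^2/j$.
With Parseval's identity it also gives
$\theta\le\sigma_{j-1}+N\lambda_j^2\le j\lambda_j+N\lambda_j^2$. Write
$\lambda_j=y\sqrt{\theta/N}$. Since $j\le\sqrt{\theta N}$, we get $1\le y+y^2$, so $y>3/5$.

For the other parts we start from two known examples. By convention $\lambda_j=0$ when $j$
exceeds the order of the group, and $e(x)=e^{2\pi ix}$.

\medskip\noindent\emph{Spheres.}
For $0\le m\le n$, the space $\F_p^m$ contains a progression-free set of density at least
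$2^{-m}/(np^2)$. This is Alon's variant \cite[Lemma 17]{FP} of Behrend's construction
\cite{Be}. Take the largest level set of the integer $\sum x_i^2$ on
$\{0,\dots,(p-1)/2\}^m$; there are at most $np^2$ level sets. A progression modulo $p$ in
this cube is a progression in $\Z^m$, and a sphere contains no nontrivial one.

\medskip\noindent\emph{Paraboloids.}
Let $q=p^r$ with $r\ge1$, let $\kappa\in\F_q$ be a nonsquare, and put
\[
P=\{(x,y,x^2-\kappa y^2):x,y\in\F_q\}\subseteq\F_q^3 .
\]
This set has density $1/q$. It is progression-free because $x^2-\kappa y^2$ vanishes only
at the origin. Each nontrivial Fourier coefficient is either zero or $q^{-3}$ times a
product of two Gauss sums, so $\lambda_2(P)=q^{-2}$. This uniformity was observed by Lev;
see \cite[Section 4]{Sha}. It shows that $\theta^2$ cannot be replaced by a smaller power
of $\theta$ in Theorem \ref{thm:main} or Theorem \ref{thm:gain}(a), for any $p$. When $r=0$
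we let $P$ be the zero space.

\subsection{Two random operations}

Put $L=\log(5N)$. Let $Y_i$ be independent complex random variables of mean zero, with
$|Y_i|\le b$ and $\sum\E|Y_i|^2\le v$. Bernstein's inequality, applied to the real and
imaginary parts, shows that
\begin{equation}\label{eq:bern}
\Big|\sum Y_i\Big|\le2\sqrt{vL}+bL
\end{equation}
fails with probability at most $4e^{-L}<1/N$. So with positive probability
\eqref{eq:bern} holds for any $N$ given sums at once.

The first lemma places randomly moved copies of one progression-free set over the points of
another. Shmerkin \cite{Shm} used random translates of Behrend sets in a similar way, to
construct Salem sets without progressions.

\begin{lemma}\label{lem:fibre}
Let $U,V$ be $\F_p$-vector spaces with $|U||V|\le N$. Let $A\subseteq U$ and
$C\subseteq V$ be nonempty progression-free sets, of densities $\alpha$ and $\gamma$. Then
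there is a progression-free set $S\subseteq U\times V$, of density $\alpha\gamma$, such
that $\widehat{1_S}(\xi,0)=\gamma\widehat{1_A}(\xi)$ and
\[
|\widehat{1_S}(\xi,\zeta)|\le2\sqrt{\frac{L\alpha\gamma}{|U||V|}}
+\frac{L\lambda_2(C)}{|U|}\qquad(\zeta\ne0).
\]
\end{lemma}

\begin{proof}
For $x\in A$ choose $\pi_x\in\mathrm{GL}(V)$ and $t_x\in V$, all uniformly and
independently. Put $S=\{(x,\pi_xy+t_x):x\in A,\ y\in C\}$. A progression in $S$ projects to
a progression in $A$, so it lies in one fibre. That fibre is an affine copy of $C$, so the
progression is trivial. The claims about the density and about $\zeta=0$ are clear.

For $\zeta\ne0$ we have $\widehat{1_S}(\xi,\zeta)=\sum_{x\in A}Y_x$, where
\[
Y_x=|U|^{-1}\,e\big(-(\xi\cdot x+\zeta\cdot t_x)/p\big)\,
\widehat{1_C}(\pi_x^{\mathsf T}\zeta).
\]
The $Y_x$ are independent, have mean zero, and satisfy $|Y_x|\le\lambda_2(C)/|U|$. The
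vector $\pi_x^{\mathsf T}\zeta$ is uniform among the nonzero vectors. By Parseval's
identity and $\gamma\ge1/|V|$,
\[
\E|Y_x|^2=\frac{\gamma-\gamma^2}{|U|^2(|V|-1)}\le\frac{\gamma}{|U|^2|V|}.
\]
Now apply \eqref{eq:bern}.
\end{proof}

\begin{lemma}\label{lem:round}
Let $f:G\to[0,1]$, and let $s\ge1$ be an integer with $\theta=s/N\le\E f$. Then there is a
set $S\subseteq\supp f$ of size $s$ such that, for all $j$,
\[
\lambda_j(S)\le\frac{\theta}{\E f}\,\lambda_j(f)+6L\sqrt{\theta/N}.
\]
\end{lemma}

\begin{proof}
Put $f'=\theta f/\E f$. Include each $x$ in a set $S'$ independently, with probability
$f'(x)$. Use \eqref{eq:bern} with $b=1/N$ and $v=s/N^2$. For some outcome,
$\|\widehat{1_{S'}}-\widehat{f'}\|_\infty\le3L\sqrt s/N$. The trivial character gives
$\big||S'|-s\big|\le3L\sqrt s$. Since $|\supp f|\ge s$, we can reach size $s$ by adding or
deleting at most $3L\sqrt s$ points of $\supp f$. This changes each Fourier coefficient by
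at most $3L\sqrt s/N$. Finally $\sqrt s/N=\sqrt{\theta/N}$.
\end{proof}

\subsection{Vector spaces}

\begin{proposition}\label{prop:example}
Let $n=a+b+3r$ with integers $a,b,r\ge0$, and put $q=p^r$ and $N=p^n$. Let
$A\subseteq\F_p^a$ and $B\subseteq\F_p^b$ be nonempty progression-free sets, of densities
$\alpha$ and $\beta$. Then there is a progression-free set $S_0\subseteq\F_p^n$, of density
$\theta_0=\alpha\beta/q$, with
\[
\lambda_{p^a+1}(S_0)\le2\sqrt{L\theta_0/N}+\frac{3L^2\beta}{q^2p^a}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:fibre} with base $P$ and fibre $B$. This gives a progression-free set
$C\subseteq\F_p^{3r+b}$ of density $\beta/q$. Since $\lambda_2(B)\le\beta$ and
$p^{-b}\le\beta$,
\[
\lambda_2(C)\le\max\Big(\frac\beta{q^2},\
2\sqrt{\frac{L\beta}{q^4p^b}}+\frac{L\beta}{q^3}\Big)\le\frac{3L\beta}{q^2}.
\]
Apply the lemma again with base $A$ and fibre $C$. Only $p^a$ frequencies have $\zeta=0$,
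and all the others obey the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
Take $a=b=r=m$, and let $A=B$ be a sphere, of density $\alpha\ge2^{-m}/(5mp^2)$. Then
$N=q^5$, and $S=S_0$ has density $\theta=\alpha^2/q$. Its size is at least $q^2\ge q+1$.
Proposition \ref{prop:example} gives
\[
\lambda_{q+1}(S)\le\frac{5L^2\alpha}{q^3}=\frac{5L^2}{\alpha^3}\cdot\frac{\theta^2}q
\le\theta^2q^{-1+\log8/\log p+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Put $\eta=2^{-n}n^{-2}p^{-4}$, so that $\theta\le\eta$. Choose $a$ with
$p^a<j\le p^{a+1}$. Let $r\ge0$ be the largest integer such that $q=p^r\le\eta/\theta$ and
$a+3r\le n$. Put $b=n-a-3r$.

Apply Proposition \ref{prop:example} with spheres $A$ and $B$. Then
$\alpha\ge\alpha\beta\ge\eta$, so $\theta_0\ge\eta/q\ge\theta$. Lemma \ref{lem:round} gives
a set $S\subseteq S_0$ of size $s$ with
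\[
\lambda_j(S)\le8L\sqrt{\theta/N}+\frac{3L^2}{\eta}\cdot\frac{\theta}{qp^a}.
\]
By the maximality of $r$, one of two cases holds.
\begin{itemize}
\item If $pq>\eta/\theta$, then $\theta/(qp^a)\le p^2\theta^2/(\eta j)$.
\item If $n\le a+3r+2$, then $N\le p^{a+2}q^3$. Hence
$\theta N/(qp^a)^2\le p^2\theta q\le p^2$, that is, $\theta/(qp^a)\le p\sqrt{\theta/N}$.
\end{itemize}
In both cases $\lambda_j(S)\le11L^2p^2\eta^{-2}\Phi$. As $L\le np$, this is at most
$11n^6p^{12}4^n\Phi$.
\end{proof}

\subsection{Cyclic groups}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
We smooth an example from part (b) on a torus and pull it back to $\Z/N\Z$. A pull-back
from a torus was used for Behrend-type sets by Green and Wolf \cite{GW}. Implied constants
in this proof may depend on $\eps$.

Put $n=\lceil14/\eps\rceil$ and $w=\lceil N^{1/n}\rceil$, and choose a prime
$p\in[w,2w]$. Then $N\le w^n\le p^n\ll N$. Fix a smooth function $\phi:\R^n\to[0,1]$,
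supported in $(-\frac14,\frac14)^n$, with $I=\int\phi>0$. Put
\[
s_0=\lceil sp^n/(IN)\rceil,\qquad j_0=\lfloor j/p\rfloor .
\]
We have $s_0\ll N^{1-\eps}$ and $4/n<\eps$. So for large $N$, part (b) applies to
$(s_0,j_0)$. It gives a progression-free set $S_0\subseteq\F_p^n$, of density between
$\theta/I$ and $2\theta/I$, with $\lambda_{j_0}(S_0)\ll p^{13}\Phi$.

Define $F:\R^n/\Z^n\to[0,1]$ by
\[
F(t)=\sum_{z\in\Z^n}1_{S_0}(z\bmod p)\,\phi(pt-z).
\]
Its Fourier coefficients are
$\hat F(\xi)=\widehat{1_{S_0}}(\xi\bmod p)\,\hat\phi(\xi/p)$ for $\xi\in\Z^n$. In
particular $\int F\ge\theta$. Let $\omega=(1,w,\dots,w^{n-1})$. By averaging, there is a
$t_0$ for which the function
\[
f(x)=F(t_0+x\omega/N)\qquad(x\in\Z/N\Z)
\]
has mean at least $\theta$.

\medskip\noindent\emph{The function $f$ is progression-free.}
Let $x_1,x_2,x_3$ be integers with $f(x_i)>0$ and $x_1-2x_2+x_3\in N\Z$. Write
$p(t_0+x_i\omega/N)=z_i+y_i$, where $z_i\in\Z^n$ reduces to a point of $S_0$ and
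$\|y_i\|_\infty<1/4$. Then
\[
(z_1-2z_2+z_3)+(y_1-2y_2+y_3)\in p\Z^n .
\]
The second bracket is an integer vector of sup norm less than $1$, so it is zero. As $S_0$
is progression-free, $z_1\equiv z_2\pmod p$.

Put $x=x_1-x_2$, and let $\|\cdot\|_{\mathbb T}$ be the distance to the nearest integer. We
have shown that $\|w^ix/N\|_{\mathbb T}<1/(2p)\le1/(2w)$ for $0\le i<n$. By induction,
$\|w^nx/N\|_{\mathbb T}=w^n\|x/N\|_{\mathbb T}$. Since $w^n\ge N$, this forces
$x\equiv0\pmod N$.

\medskip\noindent\emph{The Fourier coefficients of $f$.}
For $r\in\Z/N\Z$,
\begin{equation}\label{eq:pull}
|\hat f(r)|\le\sum_{\xi\cdot\omega\equiv r\ (N)}
|\widehat{1_{S_0}}(\xi\bmod p)|\,|\hat\phi(\xi/p)| .
\end{equation}
On any integer translate of $\{0,\dots,w-1\}^n$, the form $\xi\cdot\omega$ takes $w^n\ll N$
consecutive values, once each. So each translate contains $O(1)$ terms of \eqref{eq:pull}.
Since $\hat\phi$ decays rapidly and $p\asymp w$, we get
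$\sum_{\xi\cdot\omega\equiv r}|\hat\phi(\xi/p)|\ll1$. For the same reason, with
$W=\lceil p^{1/(2n)}\rceil$, the terms outside the box $[-Wp,Wp)^n$ contribute $O(1/N)$.

Inside the box, at most $(2W)^nj_0$ vectors $\xi$ satisfy
$|\widehat{1_{S_0}}(\xi\bmod p)|>\lambda_{j_0}(S_0)$. This number is less than $j$ for
large $N$, and each such $\xi$ affects one value of $r$. Hence
\[
\lambda_j(f)\ll\lambda_{j_0}(S_0)+1/N\ll p^{13}\Phi,
\]
where we used $\Phi\ge1/N$. Lemma \ref{lem:round} now gives a progression-free set $S$ of
size $s$ with $\lambda_j(S)\ll(p^{13}+L)\Phi\ll N^{13\eps/14}\Phi$. This is at most
$N^\eps\Phi$ for large $N$.
\end{proof}

\end{document}
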